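# Strong equivalence of ensembles for condensing zero-range processes: exact criteria and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armendáriz and Loulakis proved that, in certain supercritical zero-range processes, the sites outside the condensate are close in total variation to independent copies of the critical measure. For arbitrary non-increasing rates with a positive limit and finite critical density, we give a necessary and sufficient condition for this conclusion, and another for condensation on a single site. When their conclusion fails, the bulk can still be asymptotically independent, at a supercritical fugacity. We characterise this under a moment condition. For Evans' rates we find the sharp order of the distance to the critical product measure and to the nearest product measure. We also find the exact asymptotics of the error in the original theorem. The proofs use no local limit theorem for the conditioned sum.

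## 1. Introduction

### 1.1 Setting

Let $W$ be a strictly positive probability distribution on $\mathbb N_0$ with finite mean $\rho_c$. Let $\mu$ be $W^{\otimes L}$ conditioned on $\eta_1+\dots+\eta_L=N$. This is the canonical measure of the zero-range process with rates $W(k-1)/W(k)$.

Put $n=L-1$. Exchange the first maximal coordinate of $\eta$ with $\eta_L$, and call the first $n$ coordinates $x=(x_1,\dots,x_n)$ of the result the *bulk*. Let $B$ be its law under $\mu$. Write
$$\nu=W^{\otimes n},\qquad S=\sum_i x_i,\qquad M=N-S,\qquad x^*=\max_i x_i,\qquad D=N-\rho_cL .$$
Under $B$, $M$ and $x^*$ are the largest and second largest occupation numbers. Let $d$ denote total variation distance, and set
$$d_{\rm prod}(B)=\inf_Q d(B,Q).$$
The infimum is over all product probability measures on $\mathbb N_0^n$, whose factors need not be equal.

Our main assumption is the following.

**(A)** There is a positive sequence $u$ with $u(k)/W(k)\to1$ such that $g(k):=u(k-1)/u(k)$ is non-increasing and tends to $1$.

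Take any zero-range process with finite critical density and non-increasing rates with a positive limit, normalised to $1$. It satisfies (A) with $u=W$; then $W$ is its critical grand-canonical marginal and $g$ is its jump rate. Allowing $u\ne W$ also covers every regularly varying $W$ (Example 1).

### 1.2 Previous results

Condensation and convergence of finite-dimensional marginals were established in [JMP, GSS]. Armendáriz and Loulakis [AL1] proved
$$d(B,\nu)\to0\qquad\text{whenever } L\to\infty,\ N/L\to\rho, \tag{AL}$$
for $\rho>\rho_c$ and Evans' rates $g(k)=1+\beta k^{-\lambda}$, with either $\lambda=1,\ \beta>2$ or $\frac12<\lambda<1$. In the second case they needed only $D\gg L^{1/(2\lambda)}$. The strongest later results known to me are these.

- In [AL2], convergence to $\nu$ is deduced from local one-big-jump asymptotics and an insensitivity condition. Sufficient conditions for those asymptotics are in [DDS]. For power-law and regularly varying weights see [J, K, KV], and for infinite critical density see [X].
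- Janson [J] showed that, for general weights, the excess mass need not sit on one site.
- Berger, Birkner and Yuan [BBY] describe the onset of condensation for tails of regularly varying type. Vogel [V] gives upper bounds on the speed of convergence for regularly varying weights.
- Armendáriz, Grosskinsky and Loulakis [AGL] treat $W(k)\sim Ae^{-ck^{1-\lambda}}$ down to the critical scale $D\asymp L^{1/(1+\lambda)}$. They prove weak limit theorems for the maximum and for the bulk partial sums. They also point out that convergence to $\nu$ does not extend below the scale $L^{1/(2\lambda)}$, so that (AL) fails for $\lambda\le\frac12$.
- Chleboun and Grosskinsky [CG] describe the bulk by cut-off measures with supercritical fugacity, selected by a heuristic "current matching" rule. They prove corresponding large deviation results.

These works give sufficient conditions on $W$ for (AL), but no characterisation. They also give no total variation approximation of the bulk at fixed density when $\lambda\le\frac12$.

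### 1.3 New results

In Theorems 1–3, assume (A) and fix any $\rho>\rho_c$.

**Theorem 1 (strong equivalence).** *(AL) holds if and only if*
$$\sum_{k\le m}W(k)\big(g(m)^{k/2}-1\big)^2=o(1/m)\qquad(m\to\infty). \tag{1.1}$$

**Theorem 2 (single-site condensation).** *We have $M/L\to\rho-\rho_c$ in $B$-probability whenever $N/L\to\rho$ if and only if*
$$\sum_{k\le m}k\,W(k)\,g(m)^k\to\rho_c\qquad(m\to\infty). \tag{1.2}$$
*In that case also $x^*/L\to0$ in probability.*

These conditions are analogues of Pitman's criterion for subexponentiality under a decreasing hazard rate [P]. Proposition 7 gives versions of both sufficiency statements that need no monotonicity.

The next result uses the cut-off measures and the matching rule of [CG]. For $m\ge1$ define a probability distribution and its mean by
$$q_m(k)\propto W(k)g(m)^k\mathbf 1_{\{k\le m\}},\qquad R(m)=\sum_k kq_m(k).$$
Put
$$m_*=\max\{m\ge1: m+nR(m)\le N\},\qquad Q_*=q_{m_*}^{\otimes n}.$$
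The proofs show that $m_*$ exists for large $L$, with $m_*\sim D$, wherever we use it.

**Theorem 3 (asymptotic independence).** *Assume also*
$$\sum_{k\ge1}k^2\,W(k)\,g(k)^k<\infty. \tag{1.3}$$
*Then the following are equivalent:*

- *(a) $d_{\rm prod}(B)\to0$ whenever $N/L\to\rho$;*
- *(b) $g(m)-g(m+\lceil\sqrt m\,\rceil)=o(m^{-1/2})$;*
- *(c) $d(B,Q_*)\to0$ whenever $N/L\to\rho$.*

We write $a\asymp b$ if $a/b$ is eventually bounded above and below by positive constants.

**Theorem 4 (sharp orders).** *Let the rates be $g(k)=1+\beta k^{-\lambda}$. Consider any sequence $(N,L)$ with $L\to\infty$ such that either*

- *$0<\lambda<1$, $\beta>0$ and $D>0$, or*
- *$\lambda=1$, $\beta>3$ and $D/\sqrt{L\log L}\to\infty$.*

*Then*
$$d(B,\nu)\asymp\min\Big\{1,\frac{\sqrt L}{D^{\lambda}}\Big\},\qquad d_{\rm prod}(B)\asymp\min\Big\{1,\frac{L}{D^{1+\lambda}}\Big\}.$$
*If $L/D^{1+\lambda}\to0$, then also $d(B,Q_*)\asymp L/D^{1+\lambda}$.*

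Thus, for every $\lambda\in(0,1)$ and $D>0$, the bulk is asymptotically independent exactly when $D\gg L^{1/(1+\lambda)}$. At a fixed supercritical density the optimal error is of order $L^{-\lambda}$.

**Theorem 5 (the error in the theorem of [AL1]).** *Let the rates be $g(k)=1+\beta/k$ with $\beta>2$, and let $N/L\to\rho>\rho_c$. Then*
$$d(B,\nu)\sim\frac{\beta\,E_\nu|S-n\rho_c|}{2(\rho-\rho_c)L}.$$
*In particular, if $\beta>3$ and $\sigma^2$ is the variance of $W$, then $d(B,\nu)\sim\beta\sigma\big/\big((\rho-\rho_c)\sqrt{2\pi L}\big)$.*

### 1.4 Examples

Write $h=\log g$. Under (A) we have $h>0$, since $u$ is summable.

1. If $h(k)=O(1/k)$, then $m$ times the sum in (1.1) is at most $C\sum_{k\le m}kW(k)\,(k/m)\to0$. By the smooth variation theorem [BGT, Theorem 1.8.2], every regularly varying $W$ with finite mean satisfies (A) with such an $h$. This recovers (AL) for those weights.

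2. Under (1.3), condition (1.1) is equivalent to $g(m)=1+o(m^{-1/2})$. Necessity follows from the term $k=1$. Sufficiency follows from $(g(m)^{k/2}-1)^2\le k^2h(m)^2g(k)^k$ for $1\le k\le m$.

3. A convex $g$ has $g(m)-g(m+1)=o(1/m)$, so it satisfies Theorem 3(b). To check (1.3) one can use
$$u(k)g(k)^k\le u(0)\exp\big\{-\lfloor k/2\rfloor\,[h(\lfloor k/2\rfloor)-h(k)]\big\}\qquad(k\ge2).$$
Hence the bulk is asymptotically independent even for $g(k)=1+1/\log(k+1)$.

4. Let $g(k)=1+2^{-j/2}$ for $2^j\le k<2^{j+1}$. The same bound gives (1.3), hence (1.2) by dominated convergence. But (b) fails at $m=2^j-1$. There is a single condensate, yet along some sequences $N/L\to\rho$ no product measure approximates the bulk.

5. Let $g(k)=1+1/j$ for $k_j\le k<k_{j+1}$, where $k_1=1$ and $k_j\ge j^2$. Then $g(k)\ge1+k^{-1/2}$, so $W$ has all moments. For $m=k_{j+1}-1$, the quantity $W(k)g(m)^k$ is constant on $[k_j,m]$. So (1.2) fails if the $k_j$ grow fast enough. Monotone rates and finite moments therefore do not imply single-site condensation.

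## 2. Preliminaries

The letters $c,C$ denote positive constants independent of $L$ and $N$. We use four standard facts about independent random variables [BLM, Pe].

- *Efron–Stein.* $\operatorname{Var}F\le\sum_iE(F-F_i)^2$ whenever $F_i$ does not depend on the $i$-th variable.
- *Harris.* The probability of an intersection of increasing events is at least the product of their probabilities.
- *Kolmogorov–Rogozin.* If each of $j$ integer-valued variables has all atoms at most $1-c$, then their sum has all atoms at most $C/\sqrt{cj}$.
- *von Bahr–Esseen.* $E|\sum\xi_i|^p\le2\sum E|\xi_i|^p$ for centred $\xi_i$ and $1\le p\le2$.

If $\Pi'\propto f\,\Pi$ are probability measures, the triangle inequality gives
$$d(\Pi,\Pi')\le E_\Pi|f-1|. \tag{2.1}$$

In Sections 2 and 3, unless stated otherwise, we assume only $u\sim W$ and $g(k)\to1$, without monotonicity. Then $W/u$ is bounded above and below, and $W(k)=e^{-o(k)}$.

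Define the exchangeable probability measure
$$P(x)=P_N(x)=Z^{-1}\nu(x)\,u(M)\,\mathbf 1_{\{x^*\le M\}} .$$
A bulk $x$ with $x^*\le M$ comes from between $1$ and $L$ configurations $\eta$, and from exactly $L$ if $x^*<M$. Hence
$$B(x)\propto t(x)\,\nu(x)\,W(M)\,\mathbf 1_{\{x^*\le M\}},\qquad \tfrac1L\le t\le1,\quad t=1\text{ on }\{x^*<M\}. \tag{2.2}$$
It follows, using (2.1), that
$$B\le CL\,P,\qquad d(B,P)\le C\,P(x^*=M)+E_P|W(M)/u(M)-1|. \tag{2.3}$$

**Lemma 6.** *Suppose $N=O(L)$ and $\liminf\nu(S\le N)>0$. The following hold under either $P$ or $B$.*

*(i) For each $k$, $n^{-1}\#\{i:x_i=k\}\to W(k)$ in probability. Also $M\to\infty$ in probability, and the law of $x_i$ tends to $W$ uniformly in $i$.*

*(ii) If moreover $S/n\to\rho_c$ in probability, then for each fixed $K$,*
$$\frac1n\sum_ix_i\mathbf 1_{\{x_i>K\}}\to\sum_{k>K}kW(k)$$
*in probability, and $x^*/n\to0$ in probability.*

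*Proof.* As in [GSS], the point is that the conditioning has subexponential cost. The $W^{\otimes L}$-probability that the total is $N$ is at least $\nu(S\le N)\min_{k\le N}W(k)=e^{-o(L)}$. A union bound over the position of the maximum shows that it is at most $CLZ$. Thus both $P$ and $B$ are at most $e^{o(L)}\nu$.

A fixed deviation of an empirical frequency has exponentially small $\nu$-probability, so the frequencies converge. Since $W$ has unbounded support, $M\ge x^*\to\infty$ in probability.

By exchangeability, the marginals of $P$ and $\mu$ converge to $W$. The same follows for $B$, because $x_i=\eta_i$ unless $\eta_i=M$, and this event has vanishing probability as $\eta_i$ is tight.

For (ii), subtract from $S$ the contribution of the values at most $K$ and use (i). Then use $x^*\le K+\sum_ix_i\mathbf 1_{\{x_i>K\}}$ and let $K\to\infty$. ∎

Our main tool is to resample one bulk site together with the condensate. Put
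$$s_i=M+x_i=N-\sum_{j\ne i}x_j,\qquad r_s(k)=\frac{u(s-k)}{u(s)}=\prod_{j=s-k+1}^sg(j).$$
Note that $s_i$ does not depend on $x_i$. The definition of $P$ gives:

**(R)** Under $P$, given $(x_j)_{j\ne i}$, the law of $x_i$ is proportional to $W(k)r_{s_i}(k)$ on an interval $\{0,\dots,k_0\}$ with $k_0\le s_i/2$.

Under (A),
$$1\le g(s)^k\le r_s(k)\le g(\lceil s/2\rceil)^k\le g(k)^k\qquad(1\le k\le s/2). \tag{2.4}$$

## 3. Sufficiency in Theorems 1 and 2

**Proposition 7.** *Assume only $u\sim W$ and $g(k)\to1$. Let $N/L\to\rho>\rho_c$.*

*(i) Suppose $\sum_{k\le s/2}kW(k)r_s(k)\to\rho_c$ as $s\to\infty$. Then $M/L\to\rho-\rho_c$ and $x^*/L\to0$ in $P$-probability, and $d(B,P)\to0$.*

*(ii) Suppose $\Psi(s):=\sum_{k\le s/2}W(k)\big(\sqrt{r_s(k)}-1\big)^2=o(1/s)$. Then $d(B,\nu)\to0$.*

Under (A), inequality (2.4) shows that (1.2) implies the hypothesis of (i), and that (1.1) implies the hypothesis of (ii). So the proposition proves sufficiency in both theorems.

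*Proof.* (i) Let $a(s)$ be the mean of the law proportional to $W(k)r_s(k)$ on $[0,s/2]$. Since $r_s(k)\to1$ for each $k$, the hypothesis and Fatou's lemma give $\limsup a(s)\le\rho_c$. In particular $a$ is bounded.

Restricting a law to an initial interval does not increase its mean. So (R) gives $E_Px_1\le E_Pa(s_1)$. By Lemma 6, $s_1\ge M\to\infty$ in probability, and hence
$$\limsup E_PS/n\le\rho_c.$$
Convergence of the frequencies also gives $E_P(S/n-\rho_c)^-\to0$. Therefore $S/n\to\rho_c$ in $L^1(P)$. Lemma 6(ii) and (2.3) give the remaining claims.

(ii) By Minkowski's inequality,
$$\Big|\Big(\sum_{k\le s/2}kW(k)r_s(k)\Big)^{1/2}-\Big(\sum_{k\le s/2}kW(k)\Big)^{1/2}\Big|\le(s\Psi(s))^{1/2}\to0 .$$
So (i) applies.

Let $K=\lfloor(\rho-\rho_c)L/4\rfloor$. Let $\chi$ be $0$ on $(-\infty,2K]$, $1$ on $[3K,\infty)$, and linear in between. Put
$$f=dP/d\nu,\qquad F=\sqrt f\;\chi(M)\,\mathbf 1_{\{x^*\le K\}}.$$
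By (i),
$$E_\nu(\sqrt f-F)^2\le P(M<3K\text{ or }x^*>K)\to0. \tag{3.1}$$

Let $x^i$ be $x$ with its $i$-th coordinate replaced by $0$, and write $k=x_i$, $s=s_i$. Both $F(x)$ and $F(x^i)$ vanish unless $s>2K$ and $\max_{j\ne i}x_j\le K$. In that case $f(x^i)=u(s)/Z$, and
$$|F(x)-F(x^i)|\le\sqrt{f(x^i)}\,\Big(\big|\sqrt{r_s(k)}-1\big|\mathbf 1_{\{k\le K\}}+\min\{1,k/K\}\Big).$$
Also $E_\nu f(x^i)=P(x_i=0)/W(0)\le1/W(0)$. Efron–Stein therefore gives
$$\operatorname{Var}_\nu F\le\frac{2n}{W(0)}\Big(\sup_{s>2K}\Psi(s)+\frac1K\sum_kkW(k)\min\{1,k/K\}\Big).$$
This tends to $0$ by the hypothesis and dominated convergence.

With (3.1) we get $\operatorname{Var}_\nu\sqrt f\to0$. By Cauchy–Schwarz,
$$d(P,\nu)^2\le1-(E_\nu\sqrt f)^2=\operatorname{Var}_\nu\sqrt f\to0 .$$
Finally, $d(B,P)\to0$ by (i). ∎

## 4. Necessity in Theorems 1 and 2

From now on assume (A). Put $v_m(k)=W(k)g(m)^k$. The sequence $u(k)g(m)^k$ is non-increasing on $[0,m]$, so for large $m$,
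$$\sum_{m/4<k\le m}kv_m(k)\le C\sum_{m/8<k\le m/4}kv_m(k). \tag{4.1}$$

Suppose that the condensation statement of Theorem 2 holds. By the law of large numbers, this is the case if (AL) holds. For large $m$ choose
$$L=\lfloor0.9\,m/(\rho-\rho_c)\rfloor,\qquad N=\lfloor\rho L\rfloor.$$
By Lemma 6, the event
$$G=\big\{3m/4\le M\le m,\quad x^*<m/4,\quad \#\{i:x_i=0\}\ge W(0)n/2\big\}$$
has $B(G)\to1$.

Take $x\in G$, a site $i$ with $x_i=0$, and $k\le m/4$. Move $k$ particles from the condensate to site $i$, and call the new bulk $x+ke_i$. The condensate remains the unique maximum, so (2.2) and (2.4) give
$$B(x+ke_i)=\frac{W(k)W(M-k)}{W(0)W(M)}B(x)\ge c\,v_m(k)B(x). \tag{4.2}$$

**Proof of (1.2).** Fix $K$. For given $(i,k)$ the map $x\mapsto x+ke_i$ is injective. Hence
$$E_B\sum_ix_i\mathbf 1_{\{x_i>K\}}\ge c\,nB(G)\sum_{K<k\le m/4}kv_m(k).$$
Lemma 6(ii), bounded convergence and (4.1) yield
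$$\limsup_{m\to\infty}\sum_{K<k\le m}kv_m(k)\le C\sum_{k>K}kW(k),$$
with $C$ independent of $K$. Since $v_m(k)\to W(k)$ for each $k$, letting $K\to\infty$ proves (1.2). This completes the proof of Theorem 2. ∎

**Proof of (1.1).** Assume (AL). We have just shown that (1.2) holds, so Proposition 7(i) gives $d(P,\nu)\to0$.

On $G$ we have $dP/d\nu=u(M)/Z$, and $\nu(G)\to1$. So for independent samples $x,x'$ from $\nu$, the quantity $\log(u(M)/u(M'))$ tends to $0$ in probability. On $G\times G$ its absolute value is at least $h(m)|S-S'|$. Thus
$$h(m)(S-S')\to0\quad\text{in probability}.$$

Let $\varphi$ be the characteristic function of $W$. It follows that $|\varphi(yh(m))|^{2n}\to1$ uniformly for $y\in[0,1]$. Consequently, uniformly in such $y$,
$$nW(0)\sum_kW(k)\big(1-\cos(ykh(m))\big)\le n\big(1-|\varphi(yh(m))|^2\big)\to0 .$$
Integrating over $y$ and using $1-\frac{\sin z}{z}\ge c\min\{1,z^2\}$ gives
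$$\sum_kW(k)\min\{1,k^2h(m)^2\}=o(1/m). \tag{4.3}$$
So the terms of (1.1) with $k\le1/h(m)$ contribute $o(1/m)$. Each remaining term is at most $v_m(k)$.

By (4.3) and (AL), $B(x^*>1/h(m))\to0$. Let $G'=G\cap\{x^*\le1/h(m)\}$, so that $B(G')\to1$. Consider the configurations $x+ke_i$ with $x\in G'$, $x_i=0$ and $1/h(m)<k\le m/4$. They are all distinct, since $i$ is the only coordinate exceeding $1/h(m)$. By (4.2),
$$c\,nB(G')\sum_{1/h(m)<k\le m/4}v_m(k)\le B(x^*>1/h(m))\to0 .$$

Finally, (1.2) and $v_m\ge W$ imply $\sum_{m/4<k\le m}kv_m(k)\to0$. So the terms with $k>m/4$ also contribute $o(1/m)$. This completes the proof of Theorem 1. ∎

## 5. Approximation at a supercritical fugacity

Assume (1.3). Put $W^+(k)=W(k)g(k)^k$ for $k\geq1$ and $W^+(0)=W(0)$. By (R) and (2.4),
$$P(x^*>K)\le Cn\sum_{k>K}W^+(k)=o(n/K^2)\qquad(K\to\infty). \tag{5.1}$$

Call a law *admissible* if it is proportional to $W(k)e^{k\theta_k}\mathbf 1_{\{k\le k_0\}}$, where the cutoff $k_0$ may be infinite and the *slopes* satisfy $0\le\theta_k\le h(k)$ for $1\le k\le k_0$. We need three examples:

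- $W$, with slopes $0$;
- $q_m$, with slopes $h(m)$;
- the laws proportional to $W(k)r_s(k)$ with a cutoff $k_0\le s/2$, where $\theta_k$ is the average of $h$ over $\{s-k+1,\dots,s\}$.

Admissible laws are at most $W^+/W(0)$, so their second moments are uniformly bounded. The means of two admissible laws with cutoffs at least $\sqrt n$ differ by at most
$$C\Big(n^{-1/2}+\max_{1\le k\le\sqrt n}|\theta_k-\theta_k'|\Big). \tag{5.2}$$
Indeed, their unnormalised weights differ by at most $kW^+(k)|\theta_k-\theta'_k|$ for $k\le\sqrt n$, and by at most $W^+(k)$ otherwise. Moreover $\sum_{k>\sqrt n}kW^+(k)\le Cn^{-1/2}$, and both normalising constants are at least $W(0)$.

**Proposition 8.** *Assume (A) and (1.3). Let $L\to\infty$ and $D/\sqrt L\to\infty$. Fix $\delta\in(0,\frac18]$ and put $K=\lfloor\delta D\rfloor$. Suppose that $Lh(K)=o(D)$ and that, for some $\varepsilon=\varepsilon_L\to0$,*
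$$|h(j)-h(j')|\le\varepsilon\,\frac{\sqrt n+|j-j'|}{n}\qquad(K\le j,j'\le N). \tag{5.3}$$
*Then $m_*\sim D$, $M/D\to1$ in $Q_*$-probability, and for large $L$,*
$$d(P,Q_*)\le P(M<2K)+C\big(\varepsilon+L/D^2\big).$$

*Proof.* **Step 1: the matching point.** By (5.2), $|R(m)-\rho_c|\le C(n^{-1/2}+h(K))$ for $m\ge K$. Thus
$$m+nR(m)-N=m-D+o(D)$$
uniformly in $m\ge K$, and so $m_*\sim D$. Also $m_*<N$, because $R(m_*)>0$.

Write $R=R(m_*)$ and $\theta=h(m_*)$. Maximality of $m_*$, together with (5.2) and (5.3), gives
$$0\le N-m_*-nR\le1+n|R(m_*+1)-R|\le C\sqrt n. \tag{5.4}$$
Under $Q_*$, therefore, $M$ has mean $m_*+O(\sqrt n)$ and variance $O(n)$. In particular $M/D\to1$ in probability.

Let $H=\{x^*\le K,\ M\ge2K\}$. Chebyshev's inequality, a union bound and (5.1) give
$$Q_*(H^c)\le CL/D^2,\qquad P(H^c)\le P(M<2K)+CL/D^2. \tag{5.5}$$

**Step 2: fluctuations of the condensate.** Let $P'=P(\cdot\mid H)$, with expectation $E'$ and $L^2$ norm $\|\cdot\|$. Put $U=m_*-M$. We show that $\|U\|^2\le Cn$.

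Under $P'$, condition on all coordinates other than $x_i$, and write $s=s_i\in[2K,N]$. The law of $x_i$ is then proportional to $W(k)r_s(k)$ on $[0,\min\{K,s-2K\}]$. It is admissible, so $\|x_i\|\le C$.

Let $a(s)$ be its mean, and let $\bar a(s)$ be the mean for the same weights on $[0,K]$. If $s\ge3K$, then $a(s)=\bar a(s)$. If $s<3K$, then $a(s)\le\bar a(s)$ and $m_*-s>0$. In both cases, comparing with $q_{m_*}$ through (5.2) and (5.3),
$$(a(s)-R)(m_*-s)\le|\bar a(s)-R|\,|m_*-s|\le C\Big(\frac{|m_*-s|}{\sqrt n}+\varepsilon\frac{(m_*-s)^2}{n}\Big).$$

Since $U=x_i+(m_*-s_i)$ and $s_i$ does not depend on $x_i$,
$$\begin{aligned}E'[(x_i-R)U]&=E'[(x_i-R)x_i]+E'[(a(s_i)-R)(m_*-s_i)]\\&\le C\Big(1+\frac{\|U\|}{\sqrt n}+\varepsilon\frac{\|U\|^2}n\Big).\end{aligned}$$
Sum over $i$. By (5.4), $S-nR=U+O(\sqrt n)$ with a deterministic error. Hence
$$\|U\|^2\le C\big(n+\sqrt n\,\|U\|+\varepsilon\|U\|^2\big).$$
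As $\|U\|$ is finite and $\varepsilon\to0$, this gives $\|U\|^2\le Cn$.

**Step 3: comparison of densities.** On $H$, $Q_*(x)$ is proportional to $\nu(x)e^{-\theta M}$. So $Q_*(\cdot\mid H)\propto e^{-\Delta}P'$, where
$$\Delta=\log\frac{u(M)}{u(m_*)}+\theta(M-m_*).$$
Monotonicity of $h$ and (5.3) give $0\le\Delta\le\varepsilon(\sqrt n\,|U|+U^2)/n$. By (2.1) and Step 2,
$$d\big(P',Q_*(\cdot\mid H)\big)\le E'\Delta\le C\varepsilon.$$
Together with (5.5), this proves the proposition. ∎

## 6. A lower bound against all product measures

A product measure is unchanged when two independent samples exchange half of their coordinates. The convexity of $\log u$ breaks this symmetry by an amount that we can bound from below. Set $h(j)=+\infty$ for $j\le0$.

**Lemma 9.** *Assume (A). There is $\gamma>0$, depending only on $W$, with the following property. Let*
$$\Pi(x)\propto\mathbf 1_A(x)\,\nu(x)\,u(M),\qquad A\subset\{S\le N\},$$
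*be a sequence of probability measures whose one-site marginals tend to $W$ uniformly in the site. Let $m$ be an integer with $\Pi(M\le m)\ge\frac13$ and $\Pi(M\ge m)\ge\frac13$, and put $\ell=\lfloor\gamma\sqrt n\rfloor$. Then, for large $L$,*
$$d_{\rm prod}(\Pi)\ge\gamma\min\big\{1,\ \ell\,[h(m-\ell)-h(m+\ell)]\big\}.$$

*Proof.* Let $Q$ be a product measure and $\tau=d(\Pi,Q)$. We may assume $\tau<\gamma$. If $\gamma$ is small and $L$ is large, all atoms of all marginals of $Q$ are at most $(1+\max W)/2<1$.

Split the sites into sets $I,J$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For a pair $(x,y)$ put
$$a=M(x),\qquad b=M(y),\qquad\xi=\sum_{i\in I}(x_i-y_i),\qquad\zeta=\sum_{i\in J}(x_i-y_i).$$
Then $b=a+\xi+\zeta$.

The four events $\{a\le m\}$, $\{b\ge m\}$, $\{\xi\ge0\}$, $\{\zeta\ge0\}$ are increasing in $(x,-y)$. Under $Q\otimes Q$ their probabilities are at least $\frac14,\frac14,\frac12,\frac12$. By Harris' inequality their intersection has probability at least $1/64$.

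By Kolmogorov–Rogozin, each of $a,b,\xi,\zeta$ has all atoms at most $C/\sqrt n$ under $Q\otimes Q$. Hence the event
$$\mathcal E=\{a\le m-2\ell,\ b\ge m+2\ell,\ \xi\ge\ell,\ \zeta\ge\ell\}\cap(A\times A)$$
satisfies
$$\Pi^{\otimes2}(\mathcal E)\ge\tfrac1{64}-6C\gamma-2\tau\ge\tfrac1{100}$$
if $\gamma$ is small. In particular $m\ge2\ell$.

Let $\iota$ exchange the $J$-coordinates of $x$ and $y$. On $\mathcal E$ we have $\Pi^{\otimes2}(\iota(x,y))\le e^{-\Lambda}\,\Pi^{\otimes2}(x,y)$, where
$$\Lambda=\log\frac{u(a)u(b)}{u(a+\xi)u(a+\zeta)}=\sum_{a<j<b}\min\{j-a,\,b-j,\,\xi,\,\zeta\}\,[h(j)-h(j+1)].$$
All summands are non-negative, and the minimum is at least $\ell$ for $m-\ell\le j<m+\ell$. Therefore
$$\Lambda\ge\Lambda_0:=\ell\,[h(m-\ell)-h(m+\ell)].$$

Since $\iota$ preserves $Q\otimes Q$, and $d(\Pi^{\otimes2},Q^{\otimes2})\le2\tau$,
$$4\tau\ge\Pi^{\otimes2}(\mathcal E)-\Pi^{\otimes2}(\iota\mathcal E)\ge\frac{1-e^{-\Lambda_0}}{100}\ge\frac{\min\{1,\Lambda_0\}}{200}.$$
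Taking also $\gamma\le1/800$ finishes the proof. ∎

**Proof of Theorem 3.** By dominated convergence, (1.3) implies (1.2). So Proposition 7(i) holds at every supercritical density, and we may replace $B$ by $P$. Since $g\to1$, we may replace $g$ by $h$ in (b).

*(b) ⇒ (c).* Take $K=\lfloor D/8\rfloor\asymp n$. Beyond $K$, each step $m\mapsto m+\lceil\sqrt m\rceil$ has length at least $\sqrt K$, and lowers $h$ by $o(K^{-1/2})$ uniformly in $m$. This gives (5.3) with $\varepsilon\to0$. Also $Lh(K)=o(D)$ and $P(M<2K)\to0$. Proposition 8 now gives (c).

*(c) ⇒ (a)* is immediate.

*(a) ⇒ (b).* Suppose that $\sqrt m\,[h(m)-h(m+\lceil\sqrt m\rceil)]\ge c$ along a sequence $m\to\infty$. Put $L=\lfloor m/(\rho-\rho_c)\rfloor$ and take $\ell$ from Lemma 9. A bounded number of intervals of length $2\ell$ cover $[m,m+\lceil\sqrt m\rceil]$. So there are integers $m'\sim m$ with
$$\ell\,[h(m'-\ell)-h(m'+\ell)]\ge c'>0 .$$

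We choose $N$ so that $m'$ is nearly a median of $M$. Let $N$ be the least integer with
$$N\ge(\rho+\rho_c)L/2\qquad\text{and}\qquad P_N(M\ge m')\ge\tfrac12 .$$
By Proposition 7(i), the probability of $\{M\ge m'\}$ tends to $1$ at limiting densities above $\rho$, and to $0$ at limiting densities in $(\rho_c,\rho)$. Hence $N$ exists and $N/L\to\rho$. By minimality, $P_{N-1}(S\ge N-m')>\frac12$.

With $M=N-S$ we have $P_{N-1}\propto g(M)\mathbf 1_{\{x^*<M\}}P_N$. This factor is bounded and tends to $1$ in $P_N$-probability. So $d(P_{N-1},P_N)\to0$ by (2.1), and
$$P_N(M\le m')\ge\tfrac12-o(1).$$
By Lemma 6 we may apply Lemma 9 to $P_N$ and $m'$. It shows that $d_{\rm prod}(P_N)$ stays bounded away from $0$, contradicting (a). ∎

## 7. Evans' rates

Let $u=W$ and $g(k)=1+\beta k^{-\lambda}$. Then
$$h(k)\asymp k^{-\lambda},\qquad h(k)-h(k+1)\asymp k^{-1-\lambda}.$$
The sequence $V(k)=\sum_{j=1}^kh(j)=\log(W(0)/W(k))$ is concave, with $V(0)=0$.

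- If $\lambda<1$, then $V(k)\sim\beta k^{1-\lambda}/(1-\lambda)$ and $W^+(k)\le Ce^{-ck^{1-\lambda}}$.
- If $\lambda=1$, then $W(k)=c\,k^{-\beta}(1+O(1/k))$ and $W^+\le CW$.

So (1.3) holds in the setting of Theorem 4. Put $\omega=L/D^{1+\lambda}$.

**Lemma 10.** *Assume either the hypotheses of Theorem 4 together with $\omega\to0$, or those of Theorem 5. There is $\delta\in(0,\frac18]$ such that, with $K=\lfloor\delta D\rfloor$ and $L$ large,*
$$\nu(x^*\le M<2K)\le CD^{-2}\,W(\lceil2D\rceil),\qquad P(M<2K)\le CD^{-2}.$$

*Proof.* Let $p=2$ in the setting of Theorem 4, and $p=1$ in that of Theorem 5. Fix $\kappa\in(0,1)$ with $\sum_kk^pW(k)e^{\kappa V(k)}<\infty$. Put $\theta=\kappa V(2K)/(2K)$, which tends to $0$. By concavity, $\theta k\le\kappa V(k)$ for $k\le2K$. Hence
$$\sum_{k\le2K}W(k)e^{\theta k}\le1+\theta\sum_{k\le2K}kW(k)e^{\theta k}\le1+\theta\big(\rho_c+o(D/L)\big).$$
For $p=2$, the last step holds because the second sum is at most $\rho_c+C\theta$ and $LV(2K)/D^2\to0$. For $p=1$, it holds by dominated convergence, since $D\asymp L$.

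If $M<2K$, then $S\ge n\rho_c+3D/4$. The exponential Chebyshev inequality thus gives
$$\nu(x^*\le M<2K)\le e^{-\theta D/2}$$
for large $L$. Since $V$ is regularly varying of index $1-\lambda$,
$$\theta D/2\sim\tfrac\kappa4\,\delta^{-\lambda}\,V(\lceil2D\rceil).$$
Choose $\delta$ with $\kappa\delta^{-\lambda}>8$. The bound is then at most $CW(\lceil2D\rceil)^2$, which proves the first claim.

Next, $\nu(D/2\le M\le2D,\ x^*<D/2)\to1$. This follows from Chebyshev's inequality and $D\gg\sqrt L$ when $p=2$, and from finiteness of the mean when $p=1$. Thus $Z\ge W(\lceil2D\rceil)/2$, and the second claim follows. ∎

### Proof of Theorem 4

By passing to subsequences, it suffices to treat the cases $\omega\to0$ and $\inf\omega>0$.

**Case 1: $\omega\to0$.** Take $K$ from Lemma 10. Then (5.3) holds with $\varepsilon=C\omega$, and $Lh(K)=O(\omega D)=o(D)$. Proposition 8 and Lemma 10 give $d(P,Q_*)\le C\omega$. By (2.3), (5.1) and Lemma 10,
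$$d(B,P)\le C\,P(x^*>K)+C\,P(M<2K)=o(L/D^2)=o(\omega).$$

By dominated convergence $q_{m_*}\to W$, so the marginals of $P$ tend to $W$. Also any median $m$ of $M$ under $P$ satisfies $m\sim D$. Lemma 9 gives $d_{\rm prod}(P)\ge c\omega$. Therefore
$$d_{\rm prod}(B)\asymp d(B,Q_*)\asymp\omega .$$

Now let $\theta=h(m_*)\asymp D^{-\lambda}$. Since $D\gg\sqrt L$, we have $\omega=o(\min\{1,\sqrt n\,\theta\})$. It remains to show that
$$d(Q_*,\nu)\asymp\min\{1,\sqrt n\,\theta\}.$$

For the upper bound, (1.3) gives
$$\sum_{k\le m_*}W(k)(e^{\theta k/2}-1)^2+\sum_{k>m_*}W(k)\le C\theta^2+CD^{-2}\le C\theta^2.$$
After normalisation, this yields $\|\sqrt{q_{m_*}}-\sqrt W\|_{\ell^2}\le C\theta$. Squared Hellinger distance is subadditive over products, so $d(Q_*,\nu)\le C\sqrt n\,\theta$.

For the lower bound, the normalising constant of $q_{m_*}$ is at least
$$1+\theta\sum_{k\le m_*}kW(k)-CD^{-2}\ge1+c\theta.$$
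Hence $W(0)-q_{m_*}(0)\ge c\theta$. Compare the numbers of empty sites under $Q_*$ and $\nu$, using the standard bound
$$d\big(\mathrm{Bin}(n,p),\mathrm{Bin}(n,p')\big)\ge c\min\{1,\sqrt n\,|p-p'|\},$$
valid for $p,p'$ in a compact subset of $(0,1)$. This gives the lower bound.

**Case 2: $\inf\omega>0$.** Here $\lambda<1$ and $D=O(D_0)$, where $D_0=L^{1/(1+\lambda)}$. Both minima in the theorem are bounded away from $0$. It therefore suffices to rule out $d(B,Q)\to0$ along a subsequence, for product measures $Q$. Suppose this occurs.

We first exclude ties. Lemma 6 applies by the central limit theorem, so the marginals of $B$, and hence those of $Q$, tend uniformly to $W$. Kolmogorov–Rogozin gives $Q(0\le M\le n^{1/4})\to0$, and so $B(M\le n^{1/4})\to0$. By (2.3) and (5.1),
$$B(x^*>n^{1/4})\le CL^2\sum_{k>n^{1/4}}W^+(k)\to0 .$$
Thus $B(x^*=M)\to0$. The measure $\Pi=B(\cdot\mid x^*<M)$ satisfies the hypotheses of Lemma 9, and $d(\Pi,Q)\to0$.

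Next we bound the median of $M$. Let $m_1=\lceil N-n\rho_c+D_0\rceil$. Since $W$ is decreasing,
$$B(M>m_1)\le\frac{L\,W(m_1)\,\nu(S\le n\rho_c-D_0)}{W(m_1)\,\nu(n\rho_c-D_0\le S\le n\rho_c)}\le CL\,e^{-cD_0^2/L}\to0.$$
For the denominator we used the central limit theorem. For the numerator we used the exponential Chebyshev inequality, with $e^{-z}\le1-z+z^2/2$ for $z\ge0$.

So any median $m$ of $M$ under $\Pi$ is $O(D_0)$, and
$$\ell\,[h(m-\ell)-h(m+\ell)]\ge c\,\ell^2(m+\ell)^{-1-\lambda}\ge c'>0.$$
Lemma 9 now contradicts $d(\Pi,Q)\to0$. ∎

### Proof of Theorem 5

Put $z=(S-n\rho_c)/D$ and $\alpha=\min\{2,\beta-1\}>1$. The Gaussian or stable limit theorem for $S$ gives $E_\nu|z|\ge cL^{1/\alpha-1}$. Choose $p$ with $2-1/\alpha<p<\alpha$. Then $1<p<2$ and $W$ has a finite $p$-th moment. By von Bahr–Esseen,
$$E_\nu|z|^p\le CL^{1-p}=o(E_\nu|z|).$$

By (2.2), $B\propto f\nu$ with
$$f=t(x)\,\mathbf 1_{\{x^*\le M\}}\,W(M)/W(\lfloor D\rfloor).$$
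Take $K$ from Lemma 10, and note that $M/D=1-z+O(1/L)$. We estimate $f-1-\beta z$ on three regions.

- On $\{M\ge2K,\ x^*<2K\}$, the number $1-z$ is bounded above and away from $0$, and $f=(1-z)^{-\beta}(1+O(1/L))$. Hence $|f-1-\beta z|\le C(|z|^p+1/L)$.
- On $\{M\ge2K,\ x^*\ge2K\}$, both $f$ and $z$ are bounded. By a union bound and Markov's inequality, this event has $\nu$-probability at most $CL^{1-p}$.
- On $\{M<2K\}$ we have $z\ge\frac12$, so $1+\beta z\le C|z|^p$. Also $E_\nu[f;M<2K]\le CD^{-2}$ by Lemma 10.

Therefore $E_\nu|f-1-\beta z|=o(E_\nu|z|)$. Since $E_\nu z=0$, we get $E_\nu f=1+o(E_\nu|z|)$, and
$$d(B,\nu)=\frac12E_\nu\Big|\frac f{E_\nu f}-1\Big|\sim\frac\beta2E_\nu|z| .$$
This is the first assertion, as $D\sim(\rho-\rho_c)L$. For $\beta>3$, the central limit theorem and boundedness in $L^2$ give $E_\nu|S-n\rho_c|\sim\sigma\sqrt{2L/\pi}$, which yields the second. ∎
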